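\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Algebraic Points and the Gamma Function]{Algebraic Points on the Complex Graph of the Gamma Function}
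\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the algebraic points on the graph of Euler's Gamma function over the whole complex plane. We prove that there are $O(d^{10}(\log H)^5)$ points of degree at most $d$ and height at most $H$. Polylogarithmic bounds were known over compact sets and along the positive half-line, but not near the unbounded level curves of $|\Gamma|$, where the function oscillates rapidly. Our estimate also covers algebraic points that are only very close to the graph. We apply it to equations involving $\Gamma$ and to the approximation of its values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $f$ is a transcendental analytic function, one expects its graph to contain few algebraic points. Making this precise is a central problem of point counting. For a compact piece of the graph, the method of Bombieri and Pila \cite{BP} shows that the number of rational points of height at most $H$ grows more slowly than every power of $H$, and Pila and Wilkie \cite{PW} extended this to sets definable in o-minimal structures. For particular functions one hopes for a power of $\log H$, as in Wilkie's conjecture (cf.~\cite{BNZ}).

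Masser \cite{Ma} proved such a bound for the Riemann zeta function on $(2,3)$, and asked for an analogue for the Gamma function. Besson \cite{Be} treated $\Gamma$ on the intervals $[n-1,n]$. Boxall and Jones \cite{BJ} obtained the bound $(\log H)^{3+\veps}$ for algebraic points of bounded degree over any compact disc. They also gave a polylogarithmic bound on the positive half-line, of which there is a second proof in \cite{CM}. Chalebgwa \cite{Ch} subsequently asked for which functions the restriction on the domain can be dropped, so that \emph{all} the points of the graph are counted. The function $\sin(\pi z)$ shows that this is not always possible. We refer to \cite{BCJ,Ch} for results on Weierstrass $\sigma$-functions and on canonical products.

The purpose of this article is to answer this question for the Gamma function. We write $H(\alpha)$ for the absolute multiplicative height of an algebraic number $\alpha$.

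\begin{defn}
For an integer $d\geq1$ and a real number $H\geq 1$, let $\mathcal N(d,H)$ be the number of $z\in\CC\setminus\{0,-1,-2,\dots\}$ such that $z$ and $\Gamma(z)$ are algebraic and
$$[\QQ(z,\Gamma(z)):\QQ]\leq d,\qquad H(z)\leq H,\qquad H(\Gamma(z))\leq H.$$
\end{defn}

\begin{thm}\label{thm:main}
There is an effective absolute constant $C$ such that, for all $d\geq1$ and all $H\geq\max(3,d)$,
$$\mathcal N(d,H)\leq C\,(d^2\log H)^5.$$
\end{thm}

Throughout, $A\lesssim B$ and $A=O(B)$ stand for $|A|\leq cB$ with an effective constant $c$, which is absolute unless we indicate otherwise. Two examples put the theorem in context. The first shows that a bound of this shape is the right one.

\begin{example}\label{ex:integers}
The points $(n,(n-1)!)$ give $\mathcal N(1,H)\gtrsim \log H/\log\log H$ for large $H$. Hence Theorem \ref{thm:main} is optimal in $H$ up to the value of the exponent.
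\end{example}

The second example shows where the difficulty lies. A point counted by $\mathcal N(d,H)$ satisfies $H^{-d}\leq|\Gamma(z)|\leq H^d$. On the positive half-line this forces $z\lesssim d\log H$. In the complex plane it only confines $z$ to a neighbourhood of the level curves of $|\Gamma|$, and these go to infinity.

\begin{example}\label{ex:gaussian}
Let $y$ be a large integer. We have $e^{-\pi y}\leq|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)<1$, and each step from $x+iy$ to $x+1+iy$ multiplies $|\Gamma|$ by $|x+iy|\geq y$. So there is an integer $x\in[2,y]$ with $1\leq|\Gamma(x+iy)|\leq 2y$. Thus, for large $H$, there are $\gtrsim H$ Gaussian integers of height at most $H$ which cannot be discarded because of the size of $\Gamma$.
\end{example}

Along the level curves the argument of $\Gamma$ makes a number of turns which is a power of $H$. The function is not definable there in any o-minimal structure (cf.~\cite{PS}), and this oscillation is much faster than the one allowed in \cite{CM}. By H\"older's theorem $\Gamma$ satisfies no algebraic differential equation, so the counting theorems for foliations \cite{Bi} do not apply either. Recent preprints on the algebraic independence of Gamma values, such as \cite{AI}, concern rational arguments. We know of no earlier bound for $\mathcal N(d,H)$, with $d\geq2$, that is smaller than a power of $H$.

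We will in fact prove a stronger statement. It allows a constant factor, such as $\pi^{-1/2}$ or $1/\Gamma(w)$, and it counts near misses as well.

\begin{thm}\label{thm:approx}
There is an effective absolute constant $C$ with the following property. Let $\gamma\in\CC^*$, $d\geq1$ and $H\geq\max(3,d,|\gamma|,|\gamma|^{-1})$. Then there are at most $C(d^2\log H)^5$ algebraic numbers $z\notin\{0,-1,-2,\dots\}$ for which some algebraic number $\beta\neq0$ satisfies
$$[\QQ(z,\beta):\QQ]\leq d,\qquad H(z),H(\beta)\leq H,\qquad |\gamma\Gamma(z)-\beta|\leq\exp\big(-C(d\log H)^{13}\big).$$
\end{thm}

The idea is to record the number of turns as a third coordinate. If $\log\Gamma(z)=\lambda+2\pi ik$ with $k\in\ZZ$ and $|\im\lambda|\leq\pi$, then $(z,\Gamma(z),k)$ lies on the analytic surface parametrised by
$$(z,\lambda)\mapsto\Big(z,\ e^{\lambda},\ \frac{\log\Gamma(z)-\lambda}{2\pi i}\Big).$$
This parametrisation does not oscillate rapidly, and $k$ has small height. The surface has two commuting polynomial symmetries, given by the functional equation of $\Gamma$ and by the period of the exponential. We construct an irreducible polynomial that vanishes on a large part of the orbit of each of our points. A purely algebraic zero estimate then bounds the number of orbits.

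The general scheme is Schneider's method, and several of its parts are classical. Integer coordinates that record a period are familiar from the strategy of Pila and Zannier \cite{PZ}. The auxiliary function is of the type introduced by Waldschmidt \cite{Wa81}, and the passage to an irreducible factor goes back to Gelfond \cite{Ge}. The zero estimate is modelled on those of Masser and W\"ustholz \cite{MW} and Philippon \cite{Ph}. Their theorems concern algebraic groups and do not cover our symmetries, so we prove what we need.

\subsection*{Organisation of the article}
Section 2 collects the facts we use on heights, on B\'ezout's inequality and on Stirling's series. Section 3 constructs the auxiliary polynomial for an arbitrary analytic surface, and Section 4 contains the zero estimate. These two general results are combined in Section 5 to prove Theorem \ref{thm:approx}, which contains Theorem \ref{thm:main}. Section 6 gives two applications.

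\section{Preliminaries}

We denote by $\DD$ the open unit disc and by $\TT$ the unit circle. We set $(z)_a=z(z+1)\cdots(z+a-1)$, with $(z)_0=1$. For $P\in\CC[X_0,X_1,X_2]$, we write $\deg_jP$ for its degree in $X_j$ and $\|P\|_1$ for the sum of the moduli of its coefficients.

\subsection{Heights and Mahler measure}
Let $h(\alpha)=\log H(\alpha)$. We have
$$h(\alpha\beta)\leq h(\alpha)+h(\beta),\qquad h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log2.$$
If $\alpha\neq0$ has degree at most $d$, then
\begin{equation}\label{eq:size}
\big|\log|\alpha|\big|\leq d\,h(\alpha).
\end{equation}
More generally, let $P\in\ZZ[X_0,X_1,X_2]$ and let $\alpha=(\alpha_0,\alpha_1,\alpha_2)$ generate a number field of degree at most $d$. Liouville's inequality \cite[Proposition 3.14]{Wa} says that either $P(\alpha)=0$ or
\begin{equation}\label{eq:liouville}
\log|P(\alpha)|\geq-d\Big(\log\|P\|_1+\sum_j h(\alpha_j)\deg_jP\Big).
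\end{equation}

The \emph{logarithmic Mahler measure} $m(P)$ of $P\neq0$ is the mean of $\log|P|$ over $\TT^3$. It is additive on products, it is non-negative if $P$ has integer coefficients, and
\begin{equation}\label{eq:mahler}
m(P)\leq\log\|P\|_1\leq m(P)+(\log2)\sum_j\deg_jP
\end{equation}
(cf.~\cite[Section 1.6]{BG}).

\subsection{B\'ezout's inequality}
We use the following form of B\'ezout's theorem \cite[Example 12.3.1]{Fu}: the degrees of the irreducible components of a linear section of a projective variety add up to at most the degree of the variety.

\begin{lem}\label{lem:bezout}
Let $D_0,D_1,D_2$ be positive integers and let $\mathcal Z\subset\CC^3$ be the set of common zeros of a family of polynomials with $\deg_j\leq D_j$ for each $j$. Then $\mathcal Z$ has at most $6D_0D_1D_2$ isolated points. For each $j$, it has at most $6D_0D_1D_2/D_j$ one-dimensional irreducible components on which the coordinate $x_j$ is not constant.
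\end{lem}

\begin{proof}
Embed $(\mathbb P^1)^3$ in a projective space by the monomials of multidegree $(D_0,D_1,D_2)$. The image has degree $6D_0D_1D_2$ and our polynomials become linear forms. The closure of a component of $\mathcal Z$ is a component of the corresponding linear section. A point has degree $1$, and a curve on which $x_j$ is not constant has degree at least $D_j$.
\end{proof}

\subsection{Stirling's series}
Let $g$ be the holomorphic logarithm of $\Gamma$ on $\CC\setminus(-\infty,0]$ that is real on $(0,\infty)$. With the principal branch of $\log$, it satisfies
\begin{equation}\label{eq:functional}
g(z+1)=g(z)+\log z.
\end{equation}
Let $b_n=B_{2n}/(2n(2n-1))$, where $B_{2n}$ are the Bernoulli numbers. For an integer $K\geq1$ we define the entire function
$$G_K(s)=\big(e^s-\tfrac12\big)s-e^s+\tfrac12\log(2\pi)+\sum_{n=1}^{K-1}b_ne^{-(2n-1)s}.$$
Stirling's formula with remainder \cite[\S5.11(ii)]{DLMF} states that, for $|\arg z|<\pi$,
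\begin{equation}\label{eq:stirling}
|g(z)-G_K(\log z)|\leq\frac{|b_K|}{|z|^{2K-1}}\,\sec^{2K}\big(\tfrac12\arg z\big).
\end{equation}

\begin{lem}\label{lem:stirling}
Let $K\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $|z|\geq1$ and $|\arg z|\leq\frac\pi2+1$, then $|g(z)|\lesssim|z|^2$.
\item If $\re s\geq\log K$, then $|G_K(s)|\lesssim e^{2|s|}$.
\item If $\re z>0$ and $|z|\geq K$, then $|g(z)-G_K(\log z)|\leq e^{-K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from \eqref{eq:stirling} with $K=1$. Since $|B_{2n}|\leq4(2n)!/(2\pi)^{2n}$, we have for $|z|\geq n$ that
$$\frac{|b_n|}{|z|^{2n-1}}\leq\frac{4(2n)^{2n-2}}{(2\pi)^{2n}n^{2n-1}}\leq\pi^{-2n}.$$
Taking $z=e^s$ gives (ii). In (iii) we have $\sec^2(\frac12\arg z)\leq2$, so the right-hand side of \eqref{eq:stirling} is at most $(2/\pi^2)^K\leq e^{-K}$.
\end{proof}

\section{Construction of an Irreducible Auxiliary Polynomial}

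In this section we fix an integer $d\geq1$, real numbers $\eta_0,\eta_1,\eta_2\geq1$, and a holomorphic map $f=(f_0,f_1,f_2)\colon(4\DD)^2\to\CC^3$ such that
\begin{equation}\label{eq:growth}
|f_j|\leq e^{d\eta_j},\qquad j=0,1,2.
\end{equation}
We set
\begin{equation}\label{eq:U}
U=10^9d^3\eta_0\eta_1\eta_2,\qquad V=dU.
\end{equation}

\subsection{A polynomial that is small on the surface}

\begin{lem}\label{lem:small}
There is a non-zero $Q\in\ZZ[X_0,X_1,X_2]$ with $\deg_jQ\leq U/\eta_j$ for each $j$ and $\|Q\|_1\leq e^{4U}$, such that $|Q\circ f|<e^{-270V}$ on $(2\overline\DD)^2$.
\end{lem}

\begin{proof}
The number $\nu$ of monomials with $\deg_j\leq U/\eta_j$ for each $j$ satisfies
$$\frac{U^3}{\eta_0\eta_1\eta_2}\leq\nu\leq e^{3U}.$$
Let $Q$ be a combination of these monomials with coefficients of modulus at most $e^U$. Then $\|Q\|_1\leq e^{4U}$, and \eqref{eq:growth} gives $|Q\circ f|\leq e^{7V}$. By Cauchy's inequalities,
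$$Q(f(w))=\sum_{j,k\geq0}c_{jk}(Q)\Big(\frac{w_1}4\Big)^j\Big(\frac{w_2}4\Big)^k\qquad\text{with}\quad|c_{jk}(Q)|\leq e^{7V}.$$

Let $n=\lceil500V\rceil\leq501V$, so that $2^{-n}\leq e^{-300V}$. We cut the square $[-e^{7V},e^{7V}]^2\subset\CC$ into $\lceil e^{300V}\rceil^2\leq e^{602V}$ equal squares, each of diameter at most $3e^{-293V}$. This sorts the vectors $(c_{jk}(Q))_{j,k<n}$ into at most $\exp(602\cdot501^2V^3)$ boxes. On the other hand, the number of polynomials $Q$ with coefficients in $\{0,1,\dots,\lfloor e^U\rfloor\}$ is larger than $e^{U\nu}\geq\exp(10^9V^3)$. Two of them therefore fall in the same box.

Their difference $Q$ is non-zero, has coefficients of modulus at most $e^U$, and satisfies $|c_{jk}(Q)|\leq3e^{-293V}$ for $j,k<n$. On $(2\overline\DD)^2$ we obtain
\[
|Q\circ f|\leq4\cdot3e^{-293V}+8\cdot2^{-n}e^{7V}\leq20e^{-293V}<e^{-270V}.\qedhere
\]
\end{proof}

\subsection{A general result}
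We now show that a single irreducible factor of $Q$ vanishes at all the relevant algebraic points.

\begin{thm}\label{thm:auxiliary}
There is a non-constant irreducible $P\in\ZZ[X_0,X_1,X_2]$, with $\deg_jP\leq U/\eta_j$ for each $j$, that vanishes at every $\alpha\in\overline\QQ^{\,3}$ satisfying the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $[\QQ(\alpha):\QQ]\leq d$ and $h(\alpha_j)\leq\eta_j$ for each $j$.
\item There is $w\in\overline\DD^{\,2}$ such that $|\alpha_j-f_j(w)|\leq e^{-40V}$ for each $j$.
\end{enumerate}
\end{thm}

\begin{proof}
For a non-zero $P\in\ZZ[X_0,X_1,X_2]$ we set
$$\kappa(P)=m(P)+2\sum_j\eta_j\deg_jP.$$
This quantity is non-negative and additive on products. By \eqref{eq:mahler},
\begin{equation}\label{eq:kappa}
\log\|P\|_1+\sum_j\eta_j\deg_jP\leq\kappa(P).
\end{equation}
Hence, on the polydisc $\Pi=\{x\in\CC^3:\ |x_j|\leq e^{d\eta_j}\text{ for each }j\}$, we have
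\begin{equation}\label{eq:onPi}
|P|\leq e^{d\kappa(P)},\qquad\Big|\frac{\partial P}{\partial X_j}\Big|\leq(\deg_jP)\,e^{d\kappa(P)}.
\end{equation}

Let $Q$ be given by Lemma \ref{lem:small}, so that $\kappa(Q)\leq10U$ and $Q\neq\pm1$. Write $Q=P_1\cdots P_q$ with irreducible factors in $\ZZ[X_0,X_1,X_2]$, and set
$$u_\mu=\log|P_\mu\circ f|-d\kappa(P_\mu).$$
Each $u_\mu$ is plurisubharmonic or identically $-\infty$, and $u_\mu\leq0$ by \eqref{eq:onPi}. The Poisson kernel of $2\DD$ is at least $1/3$ at the points of $\overline\DD$. Applying Poisson's inequality in each variable, we get
$$\sup_{\overline\DD^{\,2}}u_\mu\leq\frac19\int_{\TT^2}u_\mu(2\zeta)\,d\zeta,$$
where $d\zeta$ is the normalised Haar measure. We add these inequalities and find
$$\sum_\mu\sup_{\overline\DD^{\,2}}u_\mu\leq\frac19\int_{\TT^2}\log|Q(f(2\zeta))|\,d\zeta<-30V\leq-3d\sum_\mu\kappa(P_\mu).$$
Thus one of the factors, which we call $P$, satisfies
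\begin{equation}\label{eq:factor}
|P\circ f|<e^{-2d\kappa(P)}\quad\text{on }\overline\DD^{\,2}.
\end{equation}
In particular $P$ is not constant, and $2\leq\kappa(P)\leq10U$.

Let $\alpha$ and $w$ satisfy (i) and (ii). Both $\alpha$ and $f(w)$ lie in the convex set $\Pi$, by \eqref{eq:size} and \eqref{eq:growth}. Since $\sum_j\deg_jP\leq e^{d\kappa(P)}$ and $40V\geq4d\kappa(P)$, the second estimate in \eqref{eq:onPi} gives
$$|P(\alpha)-P(f(w))|\leq e^{2d\kappa(P)}e^{-40V}\leq e^{-2d\kappa(P)}.$$
With \eqref{eq:factor}, this yields $|P(\alpha)|<2e^{-2d\kappa(P)}<e^{-d\kappa(P)}$. By \eqref{eq:liouville} and \eqref{eq:kappa}, we must have $P(\alpha)=0$.
\end{proof}

\section{A Zero Estimate for the Functional Equation}

We consider the two commuting polynomial maps of $\CC^3$ given by
$$\sigma(x)=(x_0+1,\,x_0x_1,\,x_2),\qquad\tau(x)=(x_0,\,x_1,\,x_2+1).$$
For an integer $a\geq0$ and $b\in\ZZ$ we have
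$$\sigma^a\tau^b(x)=\big(x_0+a,\ (x_0)_a\,x_1,\ x_2+b\big).$$
A line on which $x_0$ and $x_1$ are constant will be called \emph{vertical}.

\subsection{Periodic curves}
The following lemma is an algebraic form of the transcendence of $\Gamma$.

\begin{lem}\label{lem:periodic}
Let $F$ be a subfield of $\CC$, let $a\geq1$ and let $Q\in F[X_0,X_1]$ be irreducible. If $Q$ divides $Q(X_0+a,(X_0)_aX_1)$, then $Q$ is a constant multiple of $X_1$.
\end{lem}

\begin{proof}
Write $Q=\sum_jq_j(X_0)X_1^j$. The two polynomials have the same degree in $X_1$, so their quotient $q$ belongs to $F[X_0]$. For every $j$,
$$q_j(X_0+a)\,\big((X_0)_a\big)^j=q(X_0)\,q_j(X_0).$$
Comparing degrees, we see that $aj=\deg q$ whenever $q_j\neq0$. Hence $Q=q_j(X_0)X_1^j$ for a single $j$. If $j\geq1$, the claim follows from irreducibility. If $j=0$, then $q$ is constant, and $q=1$ by comparison of the leading coefficients. Then $q_0$ is periodic, hence constant, which is impossible.
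\end{proof}

\subsection{A general result}

\begin{thm}\label{thm:zero}
Let $M,N,D_0,D_1,D_2$ be positive integers with $MN>6D_1D_2$. Let $P\in\QQ[X_0,X_1,X_2]$ be irreducible, with
$$\deg_0P+M\deg_1P\leq D_0,\qquad\deg_1P\leq D_1,\qquad\deg_2P\leq D_2.$$
Let $\Sigma$ be a finite subset of $\{x\in\CC^3:\ \re x_0>0,\ x_1\neq0\}$ whose points have pairwise incongruent first coordinates modulo $\ZZ$. Assume that
$$P(\sigma^a\tau^bp)=0\qquad\text{for all }p\in\Sigma,\quad0\leq a\leq2M,\quad0\leq b\leq2N.$$
Then
$$\card(\Sigma)\leq\frac{12D_0D_1D_2}{MN}+\frac{6D_0D_1}{M}.$$
\end{thm}

\begin{proof}
We may assume that $\Sigma\neq\varnothing$, so that $P$ is not a constant multiple of $X_1$. We set $\widetilde P=P\circ\tau$ if $\deg_2P>0$, and $\widetilde P=P\circ\sigma$ otherwise. Then $P$ does not divide $\widetilde P$. Indeed, in the first case divisibility would force $P\circ\tau=P$, which is impossible for a polynomial involving $X_2$. In the second case we apply Lemma \ref{lem:periodic}. Therefore
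$$\mathcal Y=\{x\in\CC^3:\ P(x)=\widetilde P(x)=0\}$$
has dimension at most one.

Let $\mathcal Z\subset\mathcal Y$ be the set of common zeros of the polynomials $P\circ\sigma^a\tau^b$ with $0\leq a\leq M$ and $0\leq b\leq N$. All of them satisfy $\deg_j\leq D_j$, so Lemma \ref{lem:bezout} applies to both $\mathcal Y$ and $\mathcal Z$. Let $\mathcal I$ be the set of the $MN$ pairs $(a,b)$ with $0\leq a<M$ and $0\leq b<N$. For $(a,b)\in\mathcal I$ we have
$$\sigma^a\tau^b(\Sigma)\subset\mathcal Z,\qquad\sigma^a\tau^b(\mathcal Z)\subset\mathcal Y.$$

The points $\sigma^a\tau^bp$, with $p\in\Sigma$ and $(a,b)\in\mathcal I$, are pairwise distinct. So there are at most $6D_0D_1D_2/(MN)$ points $p\in\Sigma$ for which all of them are isolated in $\mathcal Z$.

For each remaining $p\in\Sigma$, we choose an irreducible curve $C\subset\mathcal Z$ through one of the points $\sigma^a\tau^bp$ with $(a,b)\in\mathcal I$. For $(a,b)\in\mathcal I$, let $C_{ab}$ be the Zariski closure of $\sigma^a\tau^b(C)$. It is an irreducible curve. This is clear if $x_0$ is not constant on $C$. Otherwise $C$ lies in a plane $x_0=\xi$ with $\re\xi>0$, on which $\sigma^a\tau^b$ is an injective affine map. Thus each $C_{ab}$ is a component of $\mathcal Y$, and it contains a point with $x_1\neq0$. We will also use that an irreducible curve mapped into itself by $\tau^b$, with $b\neq0$, is a vertical line, since it meets such a line in infinitely many points. There are three cases.

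\smallskip
\noindent\emph{Case 1: $x_0$ is not constant on $C$.}
We claim that the curves $C_{ab}$ are pairwise distinct. If not, one of them, say $C'$, is mapped into itself by $\sigma^a\tau^b$ for some $(a,b)\neq(0,0)$ with $a\geq0$. Since $C'$ is not vertical, $a\geq1$. The closure of the projection of $C'$ to the $(x_0,x_1)$-plane is a curve $\{Q=0\}$ with $Q\in\CC[X_0,X_1]$ irreducible, and $Q$ divides $Q(X_0+a,(X_0)_aX_1)$. By Lemma \ref{lem:periodic}, $x_1$ vanishes on $C'$, a contradiction.

Hence $\mathcal Y$ has $MN>6D_1D_2$ one-dimensional components on which $x_0$ is not constant. This contradicts Lemma \ref{lem:bezout}, so Case 1 does not occur.

\smallskip
\noindent\emph{Case 2: $x_0$ is constant on $C$, but $x_1$ is not.}
Here $x_1$ is not constant on any $C_{ab}$. Different values of $a$ give curves in different planes. Different values of $b$ with the same $a$ give different curves, because these curves are not vertical. The value of $x_0$ on $C_{ab}$ is congruent to $p_0$ modulo $\ZZ$, so different points $p$ also give different curves. By Lemma \ref{lem:bezout}, at most $6D_0D_2/(MN)$ points $p$ fall in this case.

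\smallskip
\noindent\emph{Case 3: $C$ is vertical.}
The curves $C_{a0}$, with $0\leq a<M$, are $M$ distinct vertical lines, and again different points $p$ give different lines. By Lemma \ref{lem:bezout}, at most $6D_0D_1/M$ points $p$ fall in this case.

\smallskip
Adding the three contributions and using $D_1\geq1$, we obtain the theorem.
\end{proof}

\section{Upper Bounds for the Number of Algebraic Points}

Let $\gamma$, $d$ and $H$ be as in Theorem \ref{thm:approx}. Let $\ell_0\geq2$ be a sufficiently large absolute integer, on which none of the implied constants below will depend. We set
$$\ell=\max(\ell_0,\lceil\log H\rceil),\qquad\Lambda=d\ell,\qquad M=\Lambda^7,\qquad N=\Lambda^8,\qquad K=\Lambda^{13}.$$
Note that $\log\Lambda\leq2\ell$ and $|\log|\gamma||\leq\ell$. Let $\cS$ be the finite set of algebraic numbers $z\notin\{0,-1,-2,\dots\}$ for which some algebraic $\beta\neq0$ satisfies
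\begin{equation}\label{eq:S}
[\QQ(z,\beta):\QQ]\leq d,\qquad h(z),h(\beta)\leq\ell,\qquad|\gamma\Gamma(z)-\beta|\leq e^{-K}.
\end{equation}
We have $\ell\leq\ell_0\log H$, so $\cS$ contains the set of Theorem \ref{thm:approx} as soon as $C\geq\ell_0^{13}$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\card(\cS)\lesssim d^{10}\ell^5.
\end{equation}

\subsection{Location of the points}
Let $z\in\cS$. By \eqref{eq:size} and \eqref{eq:S},
\begin{equation}\label{eq:basic}
|z|\leq e^\Lambda,\qquad\big|\log|\Gamma(z)|\big|\leq3\Lambda.
\end{equation}
For $0\leq j\leq22M$ we have $z+j\neq0$ and $h(z+j)\leq\ell+\log(44M)$. Consequently
\begin{equation}\label{eq:shifts}
h(z+j)\lesssim\ell,\qquad h\big((z)_j\big)\lesssim M\ell,\qquad\big|\log|(z)_j|\big|\lesssim M\Lambda.
\end{equation}

\begin{lem}\label{lem:location}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $c$ such that $\re z\geq-c\Lambda$ for all $z\in\cS$.
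\item If $z$ and $z+n$ belong to $\cS$ for an integer $n\geq1$, then $|(z)_n|\leq e^{6\Lambda}$.
\item Each class modulo $\ZZ$ contains $O(\Lambda)$ elements of $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $z=w-n$, where $|\re w|\leq1/2$ and $n\geq1$ is an integer. Since $|\Gamma(w+1)|\leq\sqrt\pi$ and $|w-j|\geq j/2$ for $j\geq1$,
$$|\Gamma(z)|=\frac{|\Gamma(w+1)|}{|w|\prod_{j=1}^n|w-j|}\leq\frac{2^n\sqrt\pi}{n!\,|w|}.$$
By \eqref{eq:size}, $\log|w|\geq-d(\ell+\log(2n))$. Together with \eqref{eq:basic}, this gives
$$n\log\frac n{2e}\leq\Lambda\big(5+\log(2n)\big),$$
whence $n\lesssim\Lambda$.

(ii) This follows from \eqref{eq:basic}, because $(z)_n=\Gamma(z+n)/\Gamma(z)$.

(iii) By (i), a class contains $O(\Lambda)$ elements of $\cS$ with real part less than $3$. If $z,z+n\in\cS$ and $\re z\geq3$, then $3^n\leq e^{6\Lambda}$ by (ii).
\end{proof}

We now move all the points far to the right by setting
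$$z^*=z+20M.$$
Since $\ell$ is large, Lemma \ref{lem:location} and \eqref{eq:basic} give $\re z^*\geq19M$ and $|z^*|\leq e^{2\Lambda}$. Thus
\begin{equation}\label{eq:strip}
7\log\Lambda\leq\re\log z^*\leq2\Lambda,\qquad|\im\log z^*|<\frac\pi2.
\end{equation}
Moreover, for $0\leq a\leq2M$,
\begin{equation}\label{eq:drift}
|\log(z^*+a)-\log z^*|\leq\frac{2M}{|z^*|}<\frac18.
\end{equation}

\subsection{Charts}
We cover the region \eqref{eq:strip} by discs in the variable $s=\log z$. The function $g(e^s)$ is only available on discs of bounded radius. Far from the origin we replace it by the entire function $G_K$, which allows much larger discs. Let $\rho_0=2\log K=26\log\Lambda$.

\begin{defn}
A \emph{chart} is a triple $(s_0,r,G)$ of one of the following two kinds.
\begin{enumerate}[label=(\Roman*)]
\item $7\log\Lambda\leq\re s_0\leq\rho_0$, $|\im s_0|\leq\pi/2$, $r=1/4$ and $G(s)=g(e^s)$.
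\item $s_0=(33/32)^j\rho_0\leq2\Lambda$ for an integer $j\geq0$, $r=s_0/8$ and $G=G_K$.
\end{enumerate}
The \emph{level} of the chart is $\rho=\re s_0$. A point $z\in\cS$ \emph{belongs} to the chart if $|\log z^*-s_0|\leq r/2$.
\end{defn}

For every chart we have $7\log\Lambda\leq\rho\leq2\Lambda$ and $1/4\leq r\leq\rho/8$.

\begin{lem}\label{lem:charts}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The charts of kind (II), together with $O(\log\Lambda)$ charts of kind (I), cover $\cS$.
\item In each chart, $G$ is holomorphic on $\{|s-s_0|<4r\}$ and satisfies $|G|\lesssim e^{3\rho}$ there.
\item If $z$ belongs to a chart and $0\leq a\leq2M$, then
$$|\log(z^*+a)-s_0|\leq r,\qquad|G(\log(z^*+a))-g(z^*+a)|\leq e^{-K}.$$
\item In a chart of kind (II), each class modulo $\ZZ$ contains $O(\Lambda/\rho)$ of the points that belong to the chart.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The rectangle of admissible centres in (I) is covered by $O(\log\Lambda)$ discs of radius $1/8$ centred in it. If $\re\log z^*>\rho_0$, let $s_0$ be the largest number $(33/32)^j\rho_0$ not exceeding $\re\log z^*$. Since $\rho_0\geq16\pi$, we have
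$$|\log z^*-s_0|\leq\frac{s_0}{32}+\frac\pi2\leq\frac{s_0}{16}.$$

(ii) In kind (I), the disc lies in $\{\re s>0,\ |\im s|<\frac\pi2+1\}$ and we use Lemma \ref{lem:stirling}(i). In kind (II), its points satisfy $\re s\geq\rho/2\geq\log K$ and $|s|\leq3\rho/2$, and we use Lemma \ref{lem:stirling}(ii).

(iii) The first estimate follows from \eqref{eq:drift} and $r\geq1/4$. The difference in the second is zero in kind (I). In kind (II) we have $|z^*+a|\geq e^{7\rho/8}\geq K$, and Lemma \ref{lem:stirling}(iii) applies.

(iv) Let $z$ belong to the chart. Since $20M\leq K\leq e^{\rho/2}$, we have for all $j\geq0$ that
$$|z+j|\geq|z^*|-20M\geq e^{15\rho/16}-e^{\rho/2}\geq e^{\rho/2}.$$
If $z+n\in\cS$ with $n\geq1$, Lemma \ref{lem:location}(ii) therefore gives $n\leq12\Lambda/\rho$. Finally, $1+12\Lambda/\rho\leq14\Lambda/\rho$.
\end{proof}

\subsection{Application of the general results to one chart}

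\begin{prop}\label{prop:chart}
The points of $\cS$ that belong to a chart of level $\rho$ lie in $O(d^8\ell^3\rho^2)$ classes modulo $\ZZ$.
\end{prop}

\begin{proof}
We keep one point $z$ of the chart from each class, together with a number $\beta$ as in \eqref{eq:S}. Let $k$ be an integer such that $|\im g(z^*)-2\pi k|\leq\pi$, and set
$$p(z)=\big(z^*,\ (z)_{20M}\,\beta,\ k\big).$$
Let $\Sigma$ be the set of these points $p(z)$. In what follows, $0\leq a\leq2M$ and $0\leq b\leq2N$. We have
\begin{equation}\label{eq:orbit}
\sigma^a\tau^bp(z)=\big(z^*+a,\ (z)_{20M+a}\,\beta,\ k+b\big).
\end{equation}

\smallskip
\noindent\emph{Step 1: the surface.}
Let $\lambda_{ab}=g(z^*+a)-2\pi i(k+b)$. By \eqref{eq:basic} and \eqref{eq:shifts},
$$|\lambda_{00}|\leq\pi+\big|\log|(z)_{20M}\,\Gamma(z)|\big|\lesssim M\Lambda.$$
By \eqref{eq:functional},
$$\lambda_{ab}=\lambda_{00}+\sum_{j=0}^{a-1}\log(z^*+j)-2\pi ib.$$
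Each logarithm is $O(\Lambda)$ by \eqref{eq:strip} and \eqref{eq:drift}, and $b\leq2M\Lambda$. Hence $|\lambda_{ab}|\leq\Theta$, where $\Theta=c_1M\Lambda$ for an absolute constant $c_1$. We define $f\colon(4\DD)^2\to\CC^3$ by
$$f(w)=\Big(e^{s_0+rw_1},\ \gamma e^{\Theta w_2},\ \frac{G(s_0+rw_1)-\Theta w_2}{2\pi i}\Big).$$
By Lemma \ref{lem:charts}(iii), there is $w\in\overline\DD^{\,2}$ with $s_0+rw_1=\log(z^*+a)$ and $\Theta w_2=\lambda_{ab}$. At this point,
$$f_0(w)=z^*+a,\qquad f_1(w)=(z)_{20M+a}\,\gamma\Gamma(z),\qquad|f_2(w)-(k+b)|\leq e^{-K}.$$
In view of \eqref{eq:S} and \eqref{eq:shifts}, each coordinate of \eqref{eq:orbit} differs from that of $f(w)$ by at most
\begin{equation}\label{eq:distance}
\exp\big(-\Lambda^{13}+O(\Lambda^8)\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: the auxiliary polynomial.}
The point \eqref{eq:orbit} has its coordinates in $\QQ(z,\beta)$. By \eqref{eq:shifts}, the first two have logarithmic heights $O(\ell)$ and $O(M\ell)$. The third is an integer. Lemma \ref{lem:stirling}(i) and the bound $\Theta\lesssim\Lambda^8\leq e^{2\rho}$ give
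$$2\pi|k+b|\leq|g(z^*+a)|+\Theta\lesssim e^{3\rho},$$
so its logarithmic height is $O(\rho)$. On $(4\DD)^2$ we have, by Lemma \ref{lem:charts}(ii),
$$|f_0|\leq e^{2\rho}\leq e^{4d\ell},\qquad|f_1|\leq e^{\ell+4c_1dM\ell},\qquad|f_2|\lesssim e^{3\rho}.$$
Thus \eqref{eq:growth} and condition (i) of Theorem \ref{thm:auxiliary} hold with
$$\eta_0=c_2\ell,\qquad\eta_1=c_2M\ell,\qquad\eta_2=c_2\rho,$$
where $c_2$ is a large absolute constant. The quantities in \eqref{eq:U} then satisfy
$$U=10^9c_2^3\,d^3M\ell^2\rho,\qquad V\lesssim d^4\ell^2M\Lambda\leq\Lambda^{12}.$$
Since $\ell$ is large, \eqref{eq:distance} is smaller than $e^{-40V}$, so condition (ii) holds too. Theorem \ref{thm:auxiliary} provides a non-constant irreducible $P\in\ZZ[X_0,X_1,X_2]$, with $\deg_jP\leq U/\eta_j$, that vanishes at all the points \eqref{eq:orbit}.

\smallskip
\noindent\emph{Step 3: the zero estimate.}
The degree conditions of Theorem \ref{thm:zero} are satisfied by positive integers
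$$D_0\lesssim d^3M\ell\rho,\qquad D_1\lesssim d^3\ell\rho,\qquad D_2\lesssim d^3M\ell^2.$$
We have $D_1D_2\lesssim d^6\ell^3\rho M\lesssim\Lambda^7M$, whereas $MN=\Lambda^8M$. So $MN>6D_1D_2$, again because $\ell$ is large. The points of $\Sigma$ satisfy $\re x_0>0$ and $x_1\neq0$, and their first coordinates are pairwise incongruent modulo $\ZZ$. Since $MN=d\ell M^2$, Theorem \ref{thm:zero} gives
\[
\card(\Sigma)\lesssim\frac{d^9M^2\ell^4\rho^2}{d\ell M^2}+\frac{d^6M\ell^2\rho^2}{M}\lesssim d^8\ell^3\rho^2.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorems}
We use the covering of Lemma \ref{lem:charts}(i). It involves $O(\log\Lambda)$ charts of kind (I), each of level $O(\log\Lambda)$. By Proposition \ref{prop:chart} and Lemma \ref{lem:location}(iii), the number of points that belong to them is
$$\lesssim d^8\ell^3\Lambda(\log\Lambda)^3\lesssim d^8\ell^3\Lambda^2.$$
By Proposition \ref{prop:chart} and Lemma \ref{lem:charts}(iv), a chart of kind (II) and level $\rho$ contains $O(d^8\ell^3\Lambda\rho)$ points. The levels of these charts form a geometric progression bounded by $2\Lambda$, so their total contribution is also $O(d^8\ell^3\Lambda^2)$.

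As $d^8\ell^3\Lambda^2=d^{10}\ell^5$, this proves \eqref{eq:goal} and hence Theorem \ref{thm:approx}. Theorem \ref{thm:main} follows by taking $\gamma=1$ and $\beta=\Gamma(z)$, which is never zero. \hfill$\square$

\section{Applications}

\subsection{Equations involving the Gamma function}
Equations such as $\Gamma(z)=z$ have infinitely many complex solutions (cf.~\cite{EP}). Only a few of these can be algebraic numbers of bounded degree and height.

\begin{cor}
Let $W\in\ZZ[X,Y]$ be non-zero and let $n\geq1$. For $H\geq3$, the equation $W(z,\Gamma(z))=0$ has $O((\log H)^5)$ algebraic solutions of degree at most $n$ and height at most $H$. The implied constant depends only on $W$ and $n$.
\end{cor}

\begin{proof}
We discard the finitely many $z$ for which $W(z,Y)$ is the zero polynomial. For any other such solution, $\Gamma(z)$ is a root of $W(z,Y)$. Hence $[\QQ(z,\Gamma(z)):\QQ]\leq n\deg_YW$, and the standard bound for the height of a root gives $h(\Gamma(z))\leq c(1+h(z))$ with $c$ depending on $W$. It remains to apply Theorem \ref{thm:main}.
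\end{proof}

\subsection{Approximation of Gamma values}
Theorem \ref{thm:approx} is uniform in the degree, so it gives a measure of approximation at almost all algebraic points of the plane.

\begin{cor}
Let $n\geq1$ and $\veps>0$, and let $B$ be sufficiently large in terms of $n$ and $\veps$. With $O(n^{10}B^\veps)$ exceptions, every algebraic number $z\notin\{0,-1,-2,\dots\}$ of degree at most $n$ with $H(z)\leq B$ satisfies
$$|\Gamma(z)-\beta|>\exp(-B^{2\veps})$$
for all non-zero algebraic $\beta$ whose degree and logarithmic height are at most $B^{\veps/15}$.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm:approx} with $\gamma=1$, $d=n\lfloor B^{\veps/15}\rfloor$ and $\log H=B^{\veps/15}$. Then $(d^2\log H)^5\leq n^{10}B^\veps$. For large $B$ we also have $H\geq\max(3,d,B)$ and $C(d\log H)^{13}\leq B^{2\veps}$.
\end{proof}

\begin{rem}
It is expected that $\Gamma(z)$ is transcendental at every algebraic $z\notin\ZZ$. The points of Example \ref{ex:integers} would then be the only ones counted by $\mathcal N(d,H)$. Our method does not exclude any individual point, and we do not claim that the exponent $5$ is best possible.
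\end{rem}

\end{document}
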